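\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sn}[1]{\|#1\|_*}

\begin{document}

\title{An explicit Berry--Esseen bound of optimal order for uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a full-branch map with expansion $\gamma$ and distortion $G$, and a Lipschitz observable $f$ with asymptotic variance $\sigma^2$. The explicit Berry--Esseen bounds of Dubois and of Kloeckner are cubic in $\|f\|/\sigma$. We prove the linear bound $40K\,\mathrm{Lip}(f)/(\sigma\sqrt n)$, where $K=\frac{\gamma}{\gamma-1}\exp\frac{\gamma G}{\gamma-1}$, and we show that $K$ is optimal up to a numerical factor when $\gamma\geq2$ or when the distortion is small. We also obtain explicit bounds for unbounded observables, for Markov chains and for non-Markov maps.
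\end{abstract}

\section{Introduction}

For $n$ independent copies of a centered variable $\xi$ of variance $\sigma^2$, the error in the central limit theorem is at most
\begin{equation}\label{eq-iid}
\frac{3\,\esp|\xi|^3}{\sigma^3\sqrt n}\leq\frac{3\|\xi\|_\infty}{\sigma\sqrt n},
\end{equation}
see \cite{Fe}. This estimate is explicit, and it depends in the right way on $\xi$. Our aim is an estimate with both qualities for Birkhoff sums.

Let $T$ be an expanding map with full branches, expansion constant $\gamma>1$ and distortion constant $G$, and let $\pr$ be its Gibbs measure. Precise definitions are in Section \ref{sec-not}. For a centered observable $f$, put $S_nf=\sum_{k<n}f\circ T^k$, $\sigma^2=\lim\frac1n\esp[(S_nf)^2]$ and
\[
\Delta_n=\sup_{x\in\R}\Big|\pr\Big(\frac{S_nf}{\sigma\sqrt n}\leq x\Big)-\Phi(x)\Big|,
\]
where $\Phi$ is the normal distribution function. The rate $\Delta_n=O(n^{-1/2})$ goes back to \cite{RE,CP}. Dubois \cite{Du} found the first explicit constant. With $|f|_\ell$ denoting the Lipschitz constant, he proved
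\begin{equation}\label{eq-dubois}
\Delta_n\leq11460\,\frac{\cosh^6(D/4)\,\|f\|_\infty(\|f\|_\infty+|f|_\ell)^2}{\sigma^3\sqrt n},
\end{equation}
where $D=\frac{2(\gamma^2G+1)}{\gamma(\gamma-1)}+2\log\frac{2\gamma^2G+\gamma+1}{\gamma-1}$. Kloeckner \cite[Theorem C]{Kl} then treated Markov operators which contract the centered functions of a Banach algebra by a factor $1-\delta$. His bound is
\begin{equation}\label{eq-kloeckner}
\Delta_n\leq\frac{148+285\delta^{-1}+123\delta^{-2}}{\sqrt n}\max\Big(\frac{\|f\|}{\sigma},\frac{\|f\|^3}{\sigma^3}\Big).
\end{equation}
These are the best explicit results we know for expanding maps. Dolgopyat and Hafouta \cite{DH} obtained the rate $O(1/\|S_nf\|_2)$, even for sequences of maps and observables, with an unspecified constant. Bounds linear in $\|f\|_\infty/\sigma$ are known for chains which contract the total variation distance (Statulevi\v cius \cite{St}) and, with explicit constants, for reversible processes with a spectral gap in $L^2$ (Lezaud \cite{Le}, Micaletto \cite{Mi}). The chain of preimages of an expanding map belongs to neither class.

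Our main result holds under the assumptions of \cite{Du}. Define
\[
B=\frac{\gamma G}{\gamma-1},\qquad K=\frac{\gamma}{\gamma-1}\,e^{B}.
\]

\begin{theorem}\label{thm-main}
Let $f$ be Lipschitz and centered, with $\sigma>0$. For every $n\geq1$,
\[
\Delta_n\leq40\,K\,\frac{|f|_\ell}{\sigma\sqrt n}.
\]
\end{theorem}

This is always better than (\ref{eq-dubois}). Indeed $\sigma^2\leq24\cosh^2(D/4)\|f\|_\infty(\|f\|_\infty+|f|_\ell)$ by \cite[Section 6]{Du}, and $K\leq e^{D/2}\leq4\cosh^2(D/4)$, so the ratio of the two bounds is at least $2.9\cosh^2(D/4)$. Besides the removal of the cube, a factor $e^{3B}$ becomes $e^B$, and the growth in $1/(\gamma-1)$ becomes linear instead of exponential. For the doubling map and $f(x)=x-\frac12$, the bound on $\sqrt n\,\Delta_n$ given by (\ref{eq-dubois}) exceeds $588000$. The one given by (\ref{eq-kloeckner}) with the norm $\|\cdot\|_\infty+|\cdot|_\ell$ exceeds $32000$. Ours is $160$.

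The first expression in (\ref{eq-iid}) also has an analogue, for possibly unbounded observables. For these the rate $n^{-1/2}$ is known without a constant \cite{Gou,HP}. Below, the $\sigma_j$ are the inverse branches of $T$ and $P$ is the normalized transfer operator.

\begin{theorem}\label{thm-L3}
Let $f\in L^3$ be centered, with $F=\sup_j|f\circ\sigma_j|_\ell<\infty$ and $\sigma>0$. Then $W=\|P(f^2)\|_\infty^{1/2}$ is at most $F+e^B\|f\|_2$, and for every $n\geq1$,
\[
\Delta_n\leq\frac{\esp|f|^3}{\sigma^3\sqrt n}+45\,K\,\frac{\max(F,4W)}{\sigma\sqrt n}.
\]
\end{theorem}

Note that the coefficient of the third moment does not depend on the map. Our last result says that $K$ is the right constant, even as $n\to\infty$.

\begin{theorem}\label{thm-lower}
Let $\gamma>1$ and $G\geq0$ be such that $\gamma\geq2$ or $B\leq1$. There are a system satisfying Assumption \ref{ass-map} with these constants and a centered Lipschitz function $f$ with $\sigma>0$ such that
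\[
\liminf_{n\to\infty}\sigma\sqrt n\,\Delta_n\geq K|f|_\ell/500 .
\]
For $\gamma=2$, the system can be taken to be a map of the interval with potential $-\log|T'|$.
\end{theorem}

As in \cite{Du}, the interval may carry any compatible metric, and the last assertion uses this freedom. We make no claim of optimality for the number $40$, nor for $K$ when $\gamma<2$ and $B>1$.

The proof starts from the usual twisted operators $\varphi\mapsto P(e^{itf}\varphi)$, but it does not use complex cones. Perturbation theory alone gives a cubic bound, because its error terms do not become small with $\sigma$. We therefore use it only for uniform estimates. We then show, by an energy inequality, that the logarithms of the twisted transition weights are close in $L^2$ to $it$ times Gordin's martingale differences \cite{Go}, with an error \emph{proportional to the $L^2$ norm of these differences}. This gives a bound linear in $|f|_\ell/\sigma$ and in the mixing time. The second ingredient is a proof that the mixing time is at most $2.16K$.

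The plan is the following. Section \ref{sec-not} describes the setting. Sections \ref{sec-markov} and \ref{sec-comp} contain a general bound for Markov chains, Theorem \ref{thm-chain}, which also improves (\ref{eq-kloeckner}); see Corollary \ref{cor-algebra}. The mixing time is estimated in Section \ref{sec-mix}. We deduce Theorems \ref{thm-main} and \ref{thm-L3} in Section \ref{sec-proof}, and prove Theorem \ref{thm-lower} in Section \ref{sec-lower}. Section \ref{sec-nonmarkov} deals with non-Markov maps, and the appendix recalls a smoothing inequality.

\section{Notations}\label{sec-not}

Let $(X,d)$ be a compact metric space of diameter at most $1$. For a complex function $\varphi$, we write $|\varphi|_\ell$ for its Lipschitz constant and $\osc\varphi=\sup_{x,y}|\varphi(x)-\varphi(y)|$. We are given a Borel map $T:X\to X$, a finite or countable family of maps $\sigma_j:X\to X$ with $T\circ\sigma_j=\mathrm{id}$, and functions $g_j:X\to\R$, which represent the potential $g$ on each branch: $g_j=g\circ\sigma_j$. Put $\theta=1/\gamma<1$, so that $B=G/(1-\theta)$ and $K=e^B/(1-\theta)$.

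\begin{assumption}\label{ass-map}\indent
\begin{enumerate}
\item[(A1)] $d(\sigma_jx,\sigma_jy)\leq\theta\,d(x,y)$ for all $j$, $x$, $y$.
\item[(A2)] $|g_j|_\ell\leq G$ for all $j$.
\item[(A3)] $\sum_je^{g_j}$ is bounded.
\end{enumerate}
\end{assumption}

The transfer operator is $\LL\varphi=\sum_je^{g_j}\,\varphi\circ\sigma_j$. By the Ruelle--Perron--Frobenius theorem (see \cite[Section 2]{Du}), there are $\lambda>0$, a Lipschitz function $h>0$ and a probability measure $\nu$ such that $\LL h=\lambda h$, $\nu\LL=\lambda\nu$, and $\lambda^{-n}\LL^n1\to h$ uniformly. The Gibbs measure is $\mu=h\nu$. Expectations and $L^p$ norms of functions on $X$ refer to $\mu$.

\begin{example}
The main case is $X=[0,1]$, with any metric of diameter at most $1$ inducing the usual topology. Here $T$ maps each member of a family of disjoint open intervals, of total length $1$, diffeomorphically onto $(0,1)$, and $g=-\log|T'|$. Then $\nu$ is Lebesgue measure. The identities $T\sigma_jx=x$ and $g_j(x)=g(\sigma_jx)$, as well as the Lipschitz condition on $f\circ\sigma_j$ in Theorem \ref{thm-L3}, are only required on $(0,1)$. This is harmless, since $(0,1)$ has full measure and is preserved by the $\sigma_j$.
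\end{example}

The normalized operator $P\varphi=\LL(h\varphi)/(\lambda h)$ is a Markov operator preserving $\mu$. Its stationary chain $(Y_k)$ satisfies $TY_k=Y_{k-1}$. Hence
\begin{equation}\label{eq-chain}
f(Y_1)+\dots+f(Y_n)=(S_nf)(Y_n)
\end{equation}
has the law of $S_nf$ under $\mu$. Throughout the paper, $q(z)=e^z-1-z$.

\section{Markov operators}\label{sec-markov}

In this section and the next, $P$ is any Markov kernel with an invariant probability $\mu$. Let $\BB$ be a complex vector space of bounded measurable functions which contains the constants and is preserved by $P$. Let $\sn{\cdot}$ be a seminorm on $\BB$ with $\sn1=0$ and $\osc\varphi\leq\sn\varphi$. If $\esp\varphi=0$, then
\begin{equation}\label{eq-centered}
\|\varphi\|_\infty\leq\sn\varphi,\qquad\|\varphi\|_2^2=\tfrac12\iint|\varphi(x)-\varphi(y)|^2d\mu(x)d\mu(y)\leq\tfrac12\sn\varphi^2.
\end{equation}
We call $\tau\geq2$ a \emph{mixing time} if there is a nonincreasing positive sequence $(c_k)_{k\geq0}$ with
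\[
\sn{P^k\varphi}\leq c_k\sn\varphi\quad(\varphi\in\BB),\qquad c_{k+l}\leq c_kc_l,\qquad\sum_{k\geq0}c_k\leq\tau .
\]
Fix such a sequence. If $P|\psi|$ is bounded and $P\psi\in\BB$, put $[\psi]=\sup_{k\geq0}\sn{P^{k+1}\psi}/c_k$. This is a seminorm. It satisfies $[\psi]\leq\sn{P\psi}$, and also $[\psi]\leq\sn\psi$ when $\psi\in\BB$.

\begin{assumption}\label{ass-f}
The function $f$ is real and centered, and $N>0$ is such that $\|f\|_2\leq N/2$ and $[f]\leq N$. Moreover, for real $t$ with $N|t|\leq1/20$ and centered $\varphi\in\BB$,
\[
[e^{itf}-1]\leq N|t|,\qquad[(e^{itf}-1)\varphi]\leq2N|t|\,\sn\varphi,\qquad[q(itf)]\leq N^2t^2 .
\]
\end{assumption}

Let $(Y_k)$ be a chain with kernel $P$ and an arbitrary initial law, and let $S_n=f(Y_1)+\dots+f(Y_n)$. Let $\sigma^2$ be the asymptotic variance for the stationary chain, and let $\Delta_n$ be the Kolmogorov distance between $S_n/(\sigma\sqrt n)$ and the normal law. We set $M=\tau N$.

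\begin{theorem}\label{thm-chain}
Suppose that Assumption \ref{ass-f} holds and $\sigma>0$. Let $n\geq1$.
\begin{enumerate}
\item[(i)] If $f\in\BB$ and $\sn f\leq N$, then $\Delta_n\leq18.5\,M/(\sigma\sqrt n)$.
\item[(ii)] If $f\in L^3$, then $\Delta_n\leq\esp|f|^3/(\sigma^3\sqrt n)+20.5\,M/(\sigma\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the stationary chain, one may take for $\BB$ a space of classes modulo $\mu$ and read all suprema as essential suprema. The proof is unchanged.
\end{remark}

We begin with the uniform estimates. Fix a real $t$ with $\varepsilon:=M|t|\leq1/10$, so that $N|t|=\varepsilon/\tau\leq1/20$. Define
\[
\psi_0=1,\quad\psi_k=P(e^{itf}\psi_{k-1}),\quad a_k=\esp\psi_k,\quad r_k=\frac{\psi_k}{a_k}-1,\quad\lambda_k=\frac{a_k}{a_{k-1}},\quad u_k=\sum_{j=1}^kP^jf .
\]
Thus $\psi_n(x)=\esp[e^{itS_n}\mid Y_0=x]$, the functions $r_k$ and $u_k$ are centered, and $r_0=u_0=0$.

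\begin{lemma}\label{lem-pert}
For all $k\geq1$ we have $a_k\neq0$, $r_k\in\BB$, and
\[
|\lambda_k-1|\leq0.51\,\varepsilon^2/\tau,\qquad\sn{r_k}\leq1.26\,\varepsilon,\qquad\sn{r_k-itu_k}\leq3.09\,\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Put $\omega=0.51\varepsilon^2/\tau$ and $R=1.26\varepsilon$. There are $\binom{k+j}{j}$ ways to write $k$ as an ordered sum of $j+1$ nonnegative integers. Submultiplicativity therefore gives $\sum_k\binom{k+j}jc_k\leq\tau^{j+1}$, and
\begin{equation}\label{eq-geom}
\sum_{k\geq0}c_k(1-\omega)^{-k-1}=\sum_{j\geq0}\omega^j\sum_{k\geq0}\binom{k+j}jc_k\leq\frac{\tau}{1-\omega\tau}.
\end{equation}
We prove the first two bounds by induction. Assume them for the indices smaller than $k$. We have $\lambda_k-1=\esp\,q(itf)+\esp[(e^{itf}-1)r_{k-1}]$, so by (\ref{eq-centered}) and $\tau\geq2$,
\[
|\lambda_k-1|\leq\frac{\varepsilon^2}{8\tau^2}+\frac{\varepsilon R}{2\sqrt2\,\tau}\leq\omega .
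\]
In particular $a_k\neq0$. Let $\chi_j=(e^{itf}-1)(1+r_{j-1})$. For $j\leq k$ we have $[\chi_j]\leq(1+2R)\varepsilon/\tau$ and $\psi_j=P\psi_{j-1}+a_{j-1}P\chi_j$. Hence
\[
\psi_k=1+\sum_{j=1}^ka_{j-1}P^{k-j+1}\chi_j .
\]
Since $|a_{j-1}/a_k|\leq(1-\omega)^{-(k-j+1)}$, (\ref{eq-geom}) yields
\[
\sn{r_k}\leq\frac{(1+2R)\varepsilon}{1-\omega\tau}\leq\frac{1.252}{0.9949}\,\varepsilon\leq R .
\]
This closes the induction. Finally, $\tilde r_k=r_k-itu_k$ satisfies, up to an additive constant,
\[
\tilde r_k=P\tilde r_{k-1}+P\big(q(itf)+(e^{itf}-1)r_{k-1}\big)+(1-\lambda_k)r_k .
\]
Iterating, we get $\sn{\tilde r_k}\leq\varepsilon^2/\tau+2\varepsilon R+\tau\omega R\leq(0.5+2.52+0.07)\varepsilon^2$.
\end{proof}

\section{Comparison with a martingale}\label{sec-comp}

Let $Y$ have law $\mu$ and, given $Y$, let $Y'$ have law $P(Y,\cdot)$. Fix $n$, assume $f\in L^3$, and put
\[
\xi_k=f(Y')+u_{k-1}(Y')-u_k(Y),\qquad s^2=\sum_{k=1}^n\esp\xi_k^2,\qquad\beta=\frac1{s^2}\sum_{k=1}^n\esp|\xi_k|^3 ,
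\]
with $\beta=0$ if $s=0$. Note that $\esp[\xi_k\mid Y]=0$.

\begin{lemma}\label{lem-mart}
We have $|s-\sigma\sqrt n|\leq M/2$ and $\beta s^2\leq n\,\esp|f|^3+3Ms^2$. If $f\in\BB$ and $\sn f\leq N$, then $\beta\leq M$.
\end{lemma}

\begin{proof}
Since $\sn{P^jf}\leq c_{j-1}N$, the series $u=\sum_{j\geq1}P^jf$ converges uniformly and $\osc u\leq M$. As $u$ is real and centered, $\|u\|_2\leq M/2$. Let $\xi=f(Y')+u(Y')-u(Y)$. The stationary sum $S_n$ differs by a bounded amount from a martingale whose increments are distributed as $\xi$, so $\sigma^2=\esp\xi^2$. Now $\xi-\xi_k=P^{k-1}u(Y')-P^ku(Y)$, whence
\[
\sum_{k=1}^n\esp(\xi-\xi_k)^2=\sum_{k=1}^n\big(\|P^{k-1}u\|_2^2-\|P^ku\|_2^2\big)\leq M^2/4 .
\]
The first claim follows from the triangle inequality.

Next, $|\xi_k-f(Y')|\leq\osc u_{k-1}+\|P^kf\|_\infty\leq M$. By Young's inequality,
\[
|\xi_k|^3\leq|f(Y')|\xi_k^2+M\xi_k^2\leq\tfrac13|f(Y')|^3+\tfrac23|\xi_k|^3+M\xi_k^2,
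\]
which gives the second claim. For the third, $u_k(Y)$ is an average of values of $f+u_{k-1}$, so $|\xi_k|\leq\osc(f+u_{k-1})\leq\tau\sn f$.
\end{proof}

The next lemma is the main step. Its point is that $E_1$ is proportional to $s^2$, and not to $n$.

\begin{lemma}\label{lem-energy}
If $M|t|\leq1/10$, then $\esp\,e^{itS_n}=(1+E_2)\exp(-t^2s^2/2+E_1)$, where
\[
|E_1|\leq(\beta/6+3.5M)|t|^3s^2,\qquad|E_2|\leq1.32\,M|t| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-pert}, $\|r_k\|_\infty\leq0.126$. Define
\[
w_k=\log(1+r_k),\qquad v_k=w_k-\esp w_k-itu_k,
\]
with the principal logarithm. For $|z|\leq0.126$ we have $|\log(1+z)-z|\leq0.55|z|^2$. With (\ref{eq-centered}) and Lemma \ref{lem-pert}, this gives $\|w_k-r_k\|_\infty\leq0.88\varepsilon^2$ and
\begin{equation}\label{eq-sup}
|\esp w_k|\leq0.44\varepsilon^2,\qquad\|v_k\|_\infty\leq4.41\varepsilon^2,\qquad|\log\lambda_k|\leq0.26\varepsilon^2 .
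\end{equation}
Consider the variables
\[
\eta_k=itf(Y')+w_{k-1}(Y')-w_k(Y)-\log\lambda_k .
\]
The recursion defining $\psi_k$ says that $\esp[e^{\eta_k}\mid Y]=1$, that is,
\begin{equation}\label{eq-key}
\esp[\eta_k\mid Y]=-\esp[q(\eta_k)\mid Y].
\end{equation}
We can write $\eta_k=it\xi_k+\zeta_k$, where
\[
\zeta_k=D_k+\esp\eta_k,\qquad D_k=v_{k-1}(Y')-v_k(Y),\qquad\esp\eta_k=\esp w_{k-1}-\esp w_k-\log\lambda_k .
\]
By (\ref{eq-sup}), $|\esp\eta_k|\leq1.14\varepsilon^2$ and $|\zeta_k|\leq10\varepsilon^2\leq0.1$. Taylor's formula gives $|q(z)|\leq0.52|z|^2$ whenever $\Re z\leq0.1$. This applies to both $\zeta_k$ and $\eta_k$.

We now estimate $Z^2=\sum_{k=1}^n\esp|\zeta_k|^2$. Since $v_k$ is centered and $\esp[\xi_k\mid Y]=0$, (\ref{eq-key}) implies $\esp[\overline{v_k(Y)}D_k]=-\esp[\overline{v_k(Y)}q(\eta_k)]$. Expanding $\|v_{k-1}\|_2^2=\esp|v_k(Y)+D_k|^2$, we obtain the energy identity
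\[
\esp|D_k|^2=\|v_{k-1}\|_2^2-\|v_k\|_2^2+2\,\Re\,\esp\big[\overline{v_k(Y)}\,q(\eta_k)\big].
\]
Moreover $\esp|\zeta_k|^2=\esp|D_k|^2+|\esp\eta_k|^2$, and $|\esp\eta_k|^2\leq1.14\varepsilon^2\,\esp|q(\eta_k)|$ by (\ref{eq-key}). We sum over $k$. The norms telescope and $v_0=0$, so
\[
Z^2\leq(8.82+1.14)\varepsilon^2\sum_{k=1}^n\esp|q(\eta_k)|\leq5.2\,\varepsilon^2\sum_{k=1}^n\esp|\eta_k|^2\leq(2.3\,\varepsilon)^2(|t|s+Z)^2 .
\]
As $\varepsilon\leq0.1$, it follows that
\begin{equation}\label{eq-Z}
Z\leq3\varepsilon|t|s .
\end{equation}

Taking expectations in (\ref{eq-key}) and summing over $k$ gives
\[
a_n=\exp\Big(\sum_{k=1}^n\esp\,q(\eta_k)-\esp w_n\Big).
\]
We use the identity $q(\eta_k)=q(it\xi_k)+(e^{it\xi_k}-1)\zeta_k+e^{it\xi_k}q(\zeta_k)$. By the Cauchy--Schwarz inequality and (\ref{eq-Z}), the number $E_1=\sum_k\esp\,q(\eta_k)+t^2s^2/2$ satisfies
\[
|E_1|\leq\frac{\beta|t|^3s^2}6+|t|sZ+0.52Z^2\leq\frac{\beta|t|^3s^2}6+3.5\,\varepsilon\,t^2s^2 .
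\]
Finally, if $\mu_0$ is the law of $Y_0$, then $\esp\,e^{itS_n}=a_n(1+\int r_n\,d\mu_0)$. So $1+E_2=e^{-\esp w_n}(1+\int r_n\,d\mu_0)$, and $|E_2|\leq e^{0.0044}(1.26\varepsilon+0.44\varepsilon^2)\leq1.32\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chain}]
Since $\Delta_n\leq1$, we may assume that $\sigma\sqrt n\geq18.5M$ in case (i) and $\sigma\sqrt n\geq20.5M$ in case (ii). By Lemma \ref{lem-mart}, $s\geq s_0:=\sigma\sqrt n-M/2>0$. Let $U=s/(\beta/2+10M)$. For $|t|\leq U$, Lemma \ref{lem-energy} applies at $t/s$ and gives $|E_1|\leq0.35|t|^3/U\leq0.35t^2$. Writing $e^{E_1}-1=E_1\int_0^1e^{yE_1}dy$, we find
\[
\frac{|\esp\,e^{itS_n/s}-e^{-t^2/2}|}{|t|}\leq\frac{0.35\,t^2}{U}\int_0^1e^{-(1-0.7y)t^2/2}dy+\frac{1.32M}{s}\,e^{-0.15t^2}.
\]
The integral of the right-hand side over $\R$ equals
\[
\frac{\sqrt{2\pi}\,(0.3^{-1/2}-1)}{U}+\frac{1.32M}s\sqrt{\frac{\pi}{0.15}}\leq\frac{2.07}U+\frac{6.05M}s .
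\]
By Lemma \ref{lem-smooth}, the Kolmogorov distance between $S_n/s$ and the normal law is at most $1.6/U+M/s=(0.8\beta+17M)/s$. For $c\geq1$ we have $|\Phi(cx)-\Phi(x)|\leq(c-1)/\sqrt{2\pi e}$, so replacing $s$ by $\sigma\sqrt n$ costs at most $0.13M/s_0$. Therefore
\[
\Delta_n\leq(0.8\beta+17.13M)/s_0 .
\]
In case (i), $\beta\leq M$ and $s_0\geq\frac{36}{37}\sigma\sqrt n$, and we conclude since $17.93\cdot\frac{37}{36}<18.5$. In case (ii), Lemma \ref{lem-mart} gives $\Delta_n\leq0.8\,n\,\esp|f|^3/s_0^3+19.53M/s_0$, and we conclude since $s_0\geq\frac{40}{41}\sigma\sqrt n$.
\end{proof}

Here is the consequence in the setting of (\ref{eq-kloeckner}).

\begin{corollary}\label{cor-algebra}
Let $\BB$ be a Banach algebra with $\|\cdot\|\geq\|\cdot\|_\infty$ and $\|1\|=1$. Assume that $\|P\varphi\|\leq(1-\delta)\|\varphi\|$ for some $\delta>0$ and all centered $\varphi\in\BB$. Then for any initial law and any real centered $f\in\BB$ with $\sigma>0$,
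\[
\Delta_n\leq40\max(2,\delta^{-1})\frac{\|f\|}{\sigma\sqrt n}.
\]
\end{corollary}

\begin{proof}
We may assume $\delta\leq1/2$. Take $\sn\varphi=2\|\varphi-\esp\varphi\|\leq4\|\varphi\|$, $c_k=(1-\delta)^k$, $\tau=1/\delta$ and $N=2.1\|f\|$. Let $y=|t|\,\|f\|\leq1/42$. Then $\sn{q(itf)}\leq4q(y)\leq2.1y^2$, and so $\sn{e^{itf}-1}\leq2y+2.1y^2\leq2.1y$. For centered $\varphi$ we have $\sn{(e^{itf}-1)\varphi}\leq2(e^y-1)\sn\varphi\leq4.2y\sn\varphi$. Hence Theorem \ref{thm-chain}(i) applies.
\end{proof}

\section{Estimate of the mixing time}\label{sec-mix}

We return to the setting of Section \ref{sec-not}. Let $\BB$ be the space of complex Lipschitz functions, with
\[
\sn\varphi=\max\big(\osc\varphi,\ |\varphi|_\ell/b\big),\qquad b=1+B/2 .
\]
We first recall the classical distortion estimates. If $\log\varphi$ is $B$-Lipschitz, so is $g_j+\log\varphi\circ\sigma_j$, because $G+\theta B=B$. Hence $\log\LL^n1$ and $\log h$ are $B$-Lipschitz. Write
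\[
P^k\varphi(x)=\sum_wp_w(x)\varphi(\sigma_wx),
\]
where $w$ runs over the words of length $k$ and $\sigma_w$ is the corresponding composition of branches. For the same reason, $\log(hp_w)$ is $B$-Lipschitz. Thus, with $d=d(x,y)$,
\begin{equation}\label{eq-dist}
p_w(y)\geq e^{-Bd}\,\frac{h(x)}{h(y)}\,p_w(x)\geq e^{-2Bd}p_w(x).
\end{equation}
By the first inequality and its symmetric version, the odds of any set of words under $p(x)$ and under $p(y)$ differ by a factor at most $e^{2Bd}$. This gives the usual bound on the total variation distance:
\begin{equation}\label{eq-tv}
V:=1-\sum_w\min(p_w(x),p_w(y))\leq\tanh(Bd/2).
\end{equation}

Since $\sn\varphi=\sup_{\alpha\in\R}\sn{\Re(e^{i\alpha}\varphi)}$, the operator seminorm $\sn{P^k}$ can be computed on real functions with $\sn\varphi\leq1$ and $0\leq\varphi\leq1$. In the next two proofs, $\varphi$ is such a function.

\begin{lemma}\label{lem-coupling}
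For all $k\geq0$ we have $|P^k\varphi|_\ell/b\leq(1-b^{-1}+\theta^k)\sn\varphi$ and $\sn{P^k}\leq2-b^{-1}$. If $b\theta^k\leq1$, then
\[
\sn{P^k}\leq1-\frac{2(1-b\theta^k)}{1+e^B}.
\]
\end{lemma}

\begin{proof}
Separating the common part of $p(x)$ and $p(y)$, we get
\[
|P^k\varphi(x)-P^k\varphi(y)|\leq V+(1-V)b\theta^kd .
\]
The first two claims follow from $V\leq(b-1)d$ and $\osc P^k\varphi\leq1$. For the last, we bound the oscillation using $1-V\geq2/(1+e^B)$, and the Lipschitz constant using $b^{-1}\geq2/(1+e^B)$.
\end{proof}

For large $B$, this lemma only gives a mixing time of order $K\log B$. To remove the logarithm, we show that the oscillation loses about $e^{-B}$ in each of many short blocks. Let
\[
k_0=\Big\lfloor\frac{3}{2(1-\theta)}\Big\rfloor\geq1 .
\]
Then $\theta^{k_0}\leq\big(\frac{2k_0-1}{2k_0+2}\big)^{k_0}\leq\frac14$. The last inequality is checked directly for $k_0\leq3$; for $k_0\geq4$ the middle term is at most $\exp(-6k_0/(4k_0+1))<\frac14$.

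\begin{lemma}\label{lem-largeB}
Let $B\geq6$, $J=\lceil b\rceil$ and $\delta=0.8Je^{-B}$. Then $\sn{P^k}\leq1-\delta$ for $k\geq Jk_0$.
\end{lemma}

\begin{proof}
For such $k$ we have $1-b^{-1}+\theta^k\leq1-(2b)^{-1}\leq1-\delta$, because $4^b\geq2b$ and $2b(b+1)\leq e^B$. By Lemma \ref{lem-coupling}, only the oscillation remains to be bounded. Put
\[
\varphi_j=P^{jk_0}\varphi,\qquad\alpha_j=\min\varphi_j,\qquad\alpha_j'=\min(1-\varphi_j),\qquad\delta_j=\alpha_j+\alpha'_j=1-\osc\varphi_j .
\]
The last three sequences are nonnegative and nondecreasing. We must show that $\delta_J\geq\delta$.

Since $1-\varphi$ is nonnegative and $b$-Lipschitz, (\ref{eq-dist}) gives, for all $l\geq0$ and all $x'$, $y'$,
\[
P^l(1-\varphi)(y')\leq e^{2Bd(x',y')}P^l(1-\varphi)(x')+b\theta^ld(x',y').
\]
Let $j\geq1$, and let $\varphi_j$ attain its maximum at $x$ and its minimum at $y$. We apply this inequality with $l=(j-1)k_0$, $x'=\sigma_wx$ and $y'=\sigma_wy$, where $w$ has length $k_0$, so that $d(x',y')\leq1/4$. Averaging with the weights $p_w(x)$, we get
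\[
\sum_wp_w(x)\varphi_{j-1}(\sigma_wy)\geq1-e^{B/2}\alpha_j'-b4^{-j}.
\]
Now $\alpha_j-\alpha_{j-1}=\sum_wp_w(y)(\varphi_{j-1}(\sigma_wy)-\alpha_{j-1})$ is a sum of nonnegative terms. By (\ref{eq-dist}) and $\alpha_{j-1}\leq e^{B/2}\alpha_j$,
\[
\alpha_j-\alpha_{j-1}\geq e^{-B}\,\frac{h(x)}{h(y)}\,\big(1-b4^{-j}-e^{B/2}\delta_j\big)_+ .
\]
Replacing $\varphi$ by $1-\varphi$ gives the same bound for $\alpha'_j-\alpha'_{j-1}$, with $x$ and $y$ exchanged. We add the two bounds and obtain
\[
\delta_j-\delta_{j-1}\geq2e^{-B}\big(1-b4^{-j}-e^{B/2}\delta_j\big).
\]
Suppose that $\delta_J<\delta$. Then $e^{B/2}\delta_j\leq0.8(2+B/2)e^{-B/2}<0.2$ for $j\leq J$. Summing over $j$ gives $\delta_J\geq2e^{-B}(0.8J-b/3)>\delta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-mix}
The number $\tau=2.16K$ is a mixing time for $P$.
\end{theorem}

\begin{proof}
Suppose that $0<\delta<1$ and $\sn{P^k}\leq1-\delta$ for all $k\geq m$. Put $c_k=2-b^{-1}$ for $k<m$ and $c_k=(1-\delta)^{\lfloor k/m\rfloor}$ for $k\geq m$. This sequence is nonincreasing and submultiplicative, it dominates $\sn{P^k}$, and its sum is
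\[
\Sigma=m\Big(\frac{B}{2+B}+\frac1\delta\Big).
\]
As $k_0e^B\leq1.5K$ and $K\geq1$, it is enough to achieve $\Sigma\leq1.44\,k_0e^B$.

If $B\leq2$, Lemma \ref{lem-coupling} allows $m=k_0$ and $\delta^{-1}=4(1+e^B)/(6-B)$. Since $4/(6-B)\leq(4+B)/6$,
\[
\frac{\Sigma}{k_0e^B}\leq\frac{4+B}6+\frac23(1+B)e^{-B}.
\]
The right-hand side is at most $1.4$ on $[0,0.4]$, and it decreases on $[0.4,2]$.

If $2\leq B\leq6$, Lemma \ref{lem-coupling} allows $m=2k_0$ and $\delta^{-1}=16(1+e^B)/(30-B)$. Then
\[
\frac{\Sigma}{k_0e^B}\leq\frac{(2+B)e^{-B}}4+\frac{32(1+e^{-B})}{30-B}.
\]
Both terms are convex in $B$, the second being a product of log-convex functions. Their sum is less than $1.44$ at $B=2$ and at $B=6$.

If $B\geq6$, Lemma \ref{lem-largeB} gives $\Sigma\leq k_0(J+1.25e^B)\leq1.3\,k_0e^B$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-L3}}\label{sec-proof}

By (\ref{eq-chain}) and Theorems \ref{thm-chain} and \ref{thm-mix}, we only have to check Assumption \ref{ass-f}.

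\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $N=\sn f$, which is at most $|f|_\ell$. Since $f$ is real and centered, $\|f\|_\infty\leq N$ and $\|f\|_2\leq N/2$. On $[-N,N]$, the functions $y\mapsto e^{ity}$ and $y\mapsto q(ity)$ have Lipschitz constants at most $|t|$ and $Nt^2$. Hence $\sn{e^{itf}-1}\leq N|t|$ and $\sn{q(itf)}\leq N^2t^2$. The remaining condition follows from (\ref{eq-centered}) and $\sn{\psi\varphi}\leq\|\psi\|_\infty\sn\varphi+\sn\psi\|\varphi\|_\infty$. So Theorem \ref{thm-chain}(i) applies, and $18.5\cdot2.16<40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L3}]
Choose $y$ with $P(f^2)(y)\leq\esp f^2$. Minkowski's inequality and (\ref{eq-dist}) give $P(f^2)(x)^{1/2}\leq F+e^BP(f^2)(y)^{1/2}$ for all $x$, which is the bound on $W$.

Now let $x$, $y$ be arbitrary, $d=d(x,y)$ and $c=\log(h(y)/h(x))\in[-Bd,Bd]$. By (\ref{eq-dist}),
\[
(p_j(x)-p_j(y))_+\leq(Bd+c)\,p_j(x),\qquad(p_j(y)-p_j(x))_+\leq(Bd-c)\,p_j(y).
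\]
Suppose that a function $\psi$ satisfies $P|\psi|\leq A_0$ and, for all $x$, $y$,
\[
\sum_j\min(p_j(x),p_j(y))\,|\psi(\sigma_jx)-\psi(\sigma_jy)|\leq A_1d(x,y).
\]
Then $|P\psi|_\ell\leq A_1+2BA_0$, and so
\[
[\psi]\leq\sn{P\psi}\leq\max\big(2A_0,\ b^{-1}A_1+(1-b^{-1})4A_0\big).
\]
For centered $\varphi$ with $\sn\varphi\leq1$, the following values are admissible:
\[
\begin{array}{c|cccc}
\psi&f&e^{itf}-1&(e^{itf}-1)\varphi&q(itf)\\ \hline
A_0&W&|t|W&|t|W&t^2W^2/2\\
A_1&F&|t|F&|t|(F+bW)&t^2FW
\end{array}
\]
In the last column we used $|q(itz)-q(itz')|\leq t^2|z-z'|(|z|+|z'|)/2$ for real $z$, $z'$. Since $\|f\|_2\leq W$, Assumption \ref{ass-f} holds with $N=\max(F,4W)$. So Theorem \ref{thm-chain}(ii) applies, and $20.5\cdot2.16<45$.
\end{proof}

\section{Proof of Theorem \ref{thm-lower}}\label{sec-lower}

Let $f$ be Lipschitz and centered. We recall from \cite[Section 6]{Du} that for small complex $z$,
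\begin{equation}\label{eq-pressure}
\esp\,e^{zS_nf}=e^{n\Pi(z)}(1+O(z^2))
\end{equation}
uniformly in $n$. Here $\lambda e^{\Pi(z)}$ is the leading eigenvalue of $\LL(e^{zf}\,\cdot)$, the function $\Pi$ is holomorphic, $\Pi(0)=\Pi'(0)=0$ and $\Pi''(0)=\sigma^2$. Let $\kappa=\Pi'''(0)$. The next lemma is the classical obstruction given by the first term of the Edgeworth expansion (compare \cite{Fe,CP}).

\begin{lemma}\label{lem-skew}
If $\sigma>0$, then $\liminf\sigma\sqrt n\,\Delta_n\geq|\kappa|/(6\sqrt{2\pi}\,\sigma^2)$.
\end{lemma}

\begin{proof}
Integrate the difference of the two distribution functions against the Fej\'er probability density, whose Fourier transform is $(1-|t|/A)_+$. This gives
\[
\Delta_n\geq\frac1{2\pi}\Big|\int_{-A}^A\Big(1-\frac{|t|}A\Big)\frac{\esp\,e^{itS_nf/(\sigma\sqrt n)}-e^{-t^2/2}}{t}\,dt\Big|.
\]
By (\ref{eq-pressure}), the last fraction multiplied by $\sqrt n$ tends to $-i\kappa t^2e^{-t^2/2}/(6\sigma^3)$ uniformly on $[-A,A]$. Let $n\to\infty$, then $A\to\infty$.
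\end{proof}

\paragraph{The case $B\leq1$.}
Take the shift on $X=\{0,1\}^{\mathbb N}$, with $d(x,y)=\theta^{\min\{k\geq0:\,x_k\neq y_k\}}$ and constant weights $e^{g_1}=p$, $e^{g_0}=1-p$. Then $\mu$ is a Bernoulli measure. Let $L=\lfloor1/(1-\theta)\rfloor$, and let $f$ be $\max(x_0,\dots,x_{L-1})$ minus its mean. Since $\theta\geq1-1/L$, we have $|f|_\ell=\theta^{1-L}\leq e$.

The variable $f\circ T^k$ depends only on the coordinates in the window $[k,k+L)$. So $\sigma^2$ and $\kappa$ are finite sums of joint cumulants of $f$ with one, respectively two, of its translates. As $p\to0$, each cumulant equals $p$ times the number of sites common to the windows involved, up to $O(p^2)$. Hence $\sigma^2=pL^2+O(p^2)$ and $\kappa=pL^3+O(p^2)$. Now $L\geq1/(2(1-\theta))\geq K/(2e)$ and $12e^2\sqrt{2\pi}<500$, so Lemma \ref{lem-skew} gives the result for small $p$.

\paragraph{The case $\gamma\geq2$.}
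We use the Kac--Baker model, an Ising chain with exponentially decaying interactions. Let $\sigma_jx=\theta x+(1-\theta)j$ for $j=0,1$, and let $X\subset[0,1]$ be the attractor of these two maps, with the Euclidean metric. For a real parameter $r$, put
\[
g_0(x)=-Gx,\qquad g_1(x)=-G(1-x)+r .
\]
Assumption \ref{ass-map} holds for every $r$. Let $\LL_r$ be the transfer operator and $e^{Q(r)}$ its leading eigenvalue. The function $Q$ is analytic and convex, with $0\leq Q'\leq1$. Evaluating $\LL_r^n1$ at the fixed points $0$ and $1$ shows that $Q(r)\geq\max(0,r)$.

Let $f(x)=x-\int y\,d\mu(y)$, so that $|f|_\ell=1$. We have $j=\sigma_jx+\frac\theta{1-\theta}(\sigma_jx-x)$, so $\LL_r(e^{zx}\,\cdot)$ is conjugate to $\LL_{r+z}$. Therefore $\sigma^2=Q''(r)$ and $\kappa=Q'''(r)$.

We claim that $Q(0)\leq\epsilon:=4e^{-B}$. For $0\leq a\leq B$, let $\phi_a(x)=e^{-ax}+e^{-a(1-x)}$ and $\Omega(a)=1+2e^{-a}$. A direct computation gives
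\[
\LL_0\phi_a=\phi_{G+\theta a}+e^{-a}\phi_{G-\theta a}.
\]
Since $\theta\leq1/2$, both $G\pm\theta a$ lie in $[0,B]$, and $G+(1-\theta)a\geq G+\theta a\geq(B+a)/2$. Hence
\[
\Omega(G+\theta a)+e^{-a}\Omega(G-\theta a)\leq1+e^{-a}+4e^{-(B+a)/2}\leq1+2e^{-a}+4e^{-B}\leq(1+\epsilon)\Omega(a).
\]
By induction, $\LL_0^n\phi_0=\sum_im_i\phi_{a_i}$ with $m_i\geq0$ and $\sum_im_i\Omega(a_i)\leq3(1+\epsilon)^n$. As $\phi_a\leq\phi_0=2$, we get $\LL_0^n1\leq3(1+\epsilon)^n$, which proves the claim.

Suppose now that $|Q'''|\leq\Lambda Q''$ on $\R$, with $\Lambda>0$. Then $Q''(r')\geq Q''(r)e^{-\Lambda|r-r'|}$, and $\int Q''\leq1$ forces $Q''\leq\Lambda/2$ everywhere. It follows that
\[
2\epsilon\leq Q(4\epsilon)+Q(-4\epsilon)-2Q(0)\leq8\Lambda\epsilon^2,
\]
that is, $\Lambda\geq e^B/16$. Consequently there is an $r$ with $|Q'''(r)|>e^BQ''(r)/16.5$. At this point $Q''(r)>0$, because the derivative of a nonnegative function vanishes at its zeros. Lemma \ref{lem-skew} gives $\liminf\sigma\sqrt n\,\Delta_n\geq e^B/250\geq K/500$.

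When $\gamma=2$, we have $X=[0,1]$ and $T$ is the doubling map. The measure $\nu$ is the image of the eigenmeasure on the full shift, so it has full support and no atoms. Conjugate the system by the homeomorphism $H(x)=\nu([0,x])$, and transport the metric. Since $\nu(\sigma_jA)=\lambda^{-1}\int_Ae^{g_j}d\nu$, the new inverse branches have derivatives $\lambda^{-1}e^{g_j}\circ H^{-1}$. So the new potential is $-\log|T'|$ up to an additive constant, which does not affect $\mu$. This completes the proof of Theorem \ref{thm-lower}.\qed

\section{Non-Markov maps}\label{sec-nonmarkov}

We finish with the setting of \cite[Section 7]{Du}. The map $T$ of $[0,1]$ has finitely many $C^2$ branches, not necessarily onto, and $|T'|\geq\gamma>2$. Let $v$ denote the total variation on $BV\subset L^1$. The transfer operator for Lebesgue measure satisfies the Lasota--Yorke inequality \cite{LY}
\[
v(\LL\varphi)\leq2\gamma^{-1}v(\varphi)+A\int|\varphi|\,dx
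\]
with an explicit $A\geq1$. Put $a=2A/(1-2\gamma^{-1})$ and $\CC=\{\varphi\geq0:\ v(\varphi)\leq a\int\varphi\,dx\}$. Then $\LL\CC\subset\CC$, and the invariant density $h$ satisfies $v(h)\leq a/2$, hence $\|h\|_\infty\leq a$.

We assume that $\inf h>0$ and that, for some $N^*\geq1$ and $0<D<\infty$, the set $\LL^{N^*}(\CC\setminus\{0\})$ has diameter at most $D$ in the Hilbert metric of $\CC$. Liverani \cite{Li} proved this for covering maps, with formulas for $N^*$ and $D$. The bound of \cite{Du} in this setting is again cubic, and contains the factors $9168\cosh^6(D/4)$ and $(2p/\gamma)^{2N^*}$, where $p$ is the number of branches.

\begin{theorem}
Let $f\in BV$ be real and centered for $\mu=h\,dx$, with $\sigma>0$. For every $n\geq1$,
\[
\Delta_n\leq370\,N^*\cosh^2(D/4)\,\frac{v(f)}{\sigma\sqrt n}.
\]
\end{theorem}

\begin{proof}
Let $\BB=BV$ and $P\varphi=\LL(h\varphi)/h$. For real $\varphi$ we use Hopf's oscillation
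\[
\sn\varphi=\inf\{\alpha'-\alpha:\ (\varphi-\alpha)h\in\CC,\ (\alpha'-\varphi)h\in\CC\},
\]
and for complex $\varphi$ we put $\sn\varphi=\sup_{y\in\R}\sn{\Re(e^{iy}\varphi)}$. This seminorm dominates the essential oscillation, and $P$ does not increase it. By the Birkhoff--Hopf theorem \cite{EN}, $\sn{P^{N^*}\varphi}\leq\tanh(D/4)\sn\varphi$. The sequence $c_k=\tanh(D/4)^{\lfloor k/N^*\rfloor}$ has sum $N^*(1+e^{D/2})/2$, so $\tau=2N^*\cosh^2(D/4)$ is a mixing time.

We compare $\sn\cdot$ with the variation. If $\psi$ is real and $c=2\|\psi\|_\infty+2v(\psi h)/a$, then $(c\pm\psi)h\in\CC$. Hence, for real and therefore for complex $\psi$,
\begin{equation}\label{eq-bv}
\sn\psi\leq4\|\psi\|_\infty+4v(\psi h)/a .
\end{equation}
Conversely, let $\varphi$ be real and centered, and let $\alpha<\alpha'$ be admissible in the infimum. Then $\alpha\leq0\leq\alpha'$, and the identity $(\alpha'-\alpha)\varphi=\alpha'(\varphi-\alpha)+\alpha(\alpha'-\varphi)$ gives
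\[
v(\varphi h)\leq\frac{2a|\alpha|\alpha'}{\alpha'-\alpha}\leq\frac a2(\alpha'-\alpha).
\]
So for complex centered $\varphi$ we have $\|\varphi h\|_\infty\leq v(\varphi h)\leq a\sn\varphi$.

Suppose that $\|\psi\|_\infty$ and $v(\psi)$ are at most $y$. Then $v(\psi h)\leq1.5ay$, and $v(\psi\varphi h)\leq2ay\sn\varphi$ for centered $\varphi$. By (\ref{eq-bv}), $\sn\psi\leq10y$ and $\sn{\psi\varphi}\leq12y\sn\varphi$. We apply this to $f$, $e^{itf}-1$ and $q(itf)$, with $y=v(f)$, $|t|v(f)$ and $t^2v(f)^2$ respectively. Thus Assumption \ref{ass-f} holds with $N=10v(f)\geq\sn f$. The result follows from Theorem \ref{thm-chain}(i) and the remark after it.
\end{proof}

\appendix
\section{The smoothing inequality}

The following form of Esseen's inequality is essentially due to Prawitz \cite{Pr}; see also Vaaler \cite{Va}.

\begin{lemma}\label{lem-smooth}
Let $S$ be an integrable random variable with distribution function $F_S$. For every $U>0$,
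\[
\sup_x|F_S(x)-\Phi(x)|\leq\frac{1.03}{2\pi}\int_{-U}^U\frac{|\esp\,e^{itS}-e^{-t^2/2}|}{|t|}\,dt+\frac{\sqrt{\pi/2}}U .
\]
\end{lemma}

\begin{proof}
Beurling's function $\mathsf B$ is an entire function with the following properties \cite{Va}. On the real line, $\mathsf B\geq\operatorname{sgn}$, $\int(\mathsf B-\operatorname{sgn})=1$ and $\mathsf B'\in L^1$. Moreover $\frac12\int\mathsf B'(y)e^{-2\pi ity}dy$ vanishes for $|t|\geq1$, and for $0<|t|<1$ it equals
\[
\pi t(1-|t|)(\cot\pi t+i)+|t| .
\]
The modulus of this expression is less than $1.03$; its maximum is about $1.0253$ \cite{Pr}.

Let $H(y)=\frac12(1+\mathsf B(Uy/2\pi))$. Then $H\geq1_{[0,\infty)}$, and the difference has integral $\pi/U$. Since $\Phi'\leq1/\sqrt{2\pi}$,
\[
F_S(x)-\Phi(x)\leq\int H(x-y)\,d(F_S-\Phi)(y)+\frac{\sqrt{\pi/2}}U .
\]
The integral equals $\int H'(x-y)(F_S-\Phi)(y)\,dy$. By Fourier inversion, it is bounded by the first term in the statement. The same argument for $-S$ gives the lower bound.
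\end{proof}

\end{document}
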